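# Sharp generation of chaos in the Kac model, at every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the joint energy cumulants of the stochastic Kac model for every particle number $N$, every order $n$ and every time, with absolute constants. The chaotic size of a cumulant involving $k$ particles with multiplicities $r$ is $C^n\,r!\,k!\,N^{1-k}$, which is optimal up to $C^n$. From the worst initial law, the cumulants of order at most $n\le N$ reach this size at time $\frac{n-1}{a_n}\log\frac Nn+O(n)$, with $a_n$ explicit, and not earlier. We also prove the $C^{n-1}n!$ bound suggested by Lukkarinen and Vuoksenmaa, and obtain the optimal error $1/N$ in the kinetic approximation of the cumulants, uniformly in time.

## 1. Introduction

Let $N\ge2$. The Kac process $v(t)$ lives on the sphere $\{|v|^2=N\}\subset\mathbb R^N$. Each unordered pair of coordinates is rotated through a uniform angle at rate $2/(N-1)$. This is the time scale of [LV]. The initial law is always assumed invariant under permutations of the particles.

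Put $X_i=v_i^2$. For $r\in\mathbb N_0^N$, let $|r|=\sum r_i$ and $r!=\prod r_i!$, and let $k=k(r)$ be the number of nonzero entries of $r$. The energy cumulants are
$$\kappa_r(t)=\partial_\xi^r\log \mathbb E e^{\xi\cdot X(t)}\big|_{\xi=0}.$$
Their values under the uniform law are denoted by $\bar\kappa_r$. We omit trailing zeros, so $\kappa_{(m)}$ is the $m$-th cumulant of $X_1$.

### Previous results

Lukkarinen and Vuoksenmaa [LV, §2.3] fix $\alpha\in(0,1)$, $c\ge0$ and $n^*$, and take $N\ge N_0(n^*,\alpha,c)$. They assume, for some $B\ge1$, that
$$|\kappa_r(0)|\le B^n(n-1)!\,N^{c(n-1)-\alpha(k-1)}\qquad(1\le n=|r|\le n^*).\tag{1}$$
They prove
$$
\begin{aligned}
N^{\alpha(k-1)}|\kappa_r(t)|&\le C_B^{\,n^2}n!\,\big(1+N^{c(n-1)}e^{-t/4}\big),\\
N^{\alpha(k-1)}|\kappa_r(t)-\bar\kappa_r|&\le C_B^{\,n^2}n!\,N^{c(n-1)}e^{-t/4},
\end{aligned}\tag{2}
$$
with separate, stronger bounds for $r=(1,\dots,1)$. Their proof requires $n^*=O(\log N)$. Arbitrary initial laws correspond to $c=1$, so (2) gives chaos after time $4(n-1)\log N$. They deduce a kinetic approximation with error $C_B^{n^2}n!N^{-\alpha}$. They also suggest that $C^{n^2}n!$ might be improved to $C^{n-1}n!$. To my knowledge, these are the best previous bounds for this problem.

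There are three related lines of work.

- Mischler and Mouhot [MM] proved uniform-in-time propagation of chaos for collision processes. Paul, Pulvirenti and Simonella [PPS] bounded correlation errors for Kac-type models on finite time intervals.
- The scaling $N^{1-k}$ is known for other mean-field systems started from independent particles [Du, HR, BD].
- Caputo, Quattropani and Sau [CQS] proved Wasserstein cutoff for energy exchange models. Jain and Mizgerd [JM] proved total variation cutoff for Kac's walk started at a coordinate vector, at time $\approx3.8916\log N$ in our units. These results do not control cumulants to precision $N^{1-k}$.

### New results

Throughout, $C$ denotes an absolute constant which may change from line to line. No attempt is made to optimize it. Define
$$\Lambda_n(\kappa)=\max_{|r|=n}\frac{N^{k-1}|\kappa_r|}{r!\,k!},\qquad a_n=2-4^{1-n}\binom{2n}{n},\qquad \mathcal E_n(M,t)=Me^{-t/2}+M^{n-1}e^{-a_nt}.$$
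Note that $r!\,k!\le n!$, and that $a_1=0$, $a_2=\frac12$, $a_3=\frac34$, $a_4=\frac{29}{32}$ and $a_n\uparrow2$.

**Theorem 1 (optimal size of chaos).** Let $N\ge2$ and $n\ge2$ be arbitrary.

(a) $\Lambda_n(\bar\kappa)\le C^{n-1}$. Conversely, $\lim_{N\to\infty}N^{k-1}|\bar\kappa_r|\ge r!\,k!$ for every fixed $r\neq0$.

(b) Suppose that $M\ge1$ and
$$\Lambda_m(\kappa(0))\le M^{m-1}\qquad(2\le m\le n).\tag{3}$$
Then, for all $t\ge0$,
$$\Lambda_n(\kappa(t)-\bar\kappa)\le C^{n-1}\big(Me^{-t/2}+M^{n-1}e^{-a_nt}\big).$$

(c) Every symmetric law satisfies (3), at all orders, with $M=CN$. A uniformly random permutation of a fixed configuration whose energies are at most $E$ satisfies (3), at all orders, with $M=CE$.

This reaches the endpoint $\alpha=1$ and imposes no relation between $n$ and $N$. The next theorem proves the bound suggested in [LV] under exactly their hypothesis.

**Theorem 2.** Let $\alpha\in(0,1)$, $c\ge0$ and $n^*\ge2$. There is $N_0(n^*,\alpha,c)$ such that, for $N\ge N_0$, hypothesis (1) implies
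$$N^{\alpha(k-1)}|\kappa_r(t)-\bar\kappa_r|\le (CB^3)^{n-1}\,n!\;\mathcal E_n(N^c,t)\qquad(2\le n=|r|\le n^*,\ t\ge0).$$
In particular, both bounds in (2) hold with $C_B^{\,n-1}$ in place of $C_B^{\,n^2}$ and $e^{-t/2}$ in place of $e^{-t/4}$.

**Theorem 3 (the time needed to generate chaos).** For $2\le n\le N$ put
$$t_n=\frac{n-1}{a_n}\log\frac Nn .$$

(a) For every symmetric initial law and every $s\ge0$,
$$\max_{m\le n}\Lambda_m\big(\kappa(t_n+Cn+s)-\bar\kappa\big)\le e^{-s/2}.$$

(b) Suppose that initially one uniformly chosen particle has all the energy. If $A\ge1$ and $0\le t<t_n-2n\log(2A)$, then $|\kappa_{(m)}(t)|>A^m m!$ for some $m\le n$.

The worst-case time is therefore $t_n+O(n)$, uniformly in $2\le n\le N$. For $n=2,3,4,5$, the coefficient of $\log N$ is $2,\ \frac83,\ \frac{96}{29},\ \frac{256}{65}$. The bound (2) gives $4,8,12,16$ for a weaker notion of chaos. Since $256/65>3.93$, chaos up to order five sets in after the total variation cutoff of [JM].

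**Theorem 4 (kinetic accuracy).** Assume (3). Let $\mu_t$ solve the Boltzmann–Kac equation, with $\mu_0$ the law of $v_1(0)$. Let $\tilde\kappa_r(t)$ be the energy cumulants of $\mu_t^{\otimes N}$. Then
$$|\kappa_r(t)-\tilde\kappa_r(t)|\le (CM)^n\,n!/N\qquad(|r|=n,\ t\ge0).$$

The order $1/N$ is optimal: as $t\to\infty$, the two variances tend to $2(N-1)/(N+2)$ and $2$. For an arbitrary symmetric initial law and $n\le N$, Theorems 1(a) and 3(a) allow one to apply Theorem 4 from time $t_n+Cn$ with $M=C$.

### Method and credit

From [LV] we take the induction on the order, the splitting of the linear part according to the number of particles involved, and the use of energy conservation for unrepeated labels. We write the hierarchy through the known dual "hidden temperature" dynamics [DFG, CQS, JM]. The resulting equation for the cumulant generating function is in the spirit of [BGSS]. Deducing cumulant bounds from zero-free regions is classical; see for example [LPRS].

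There are four new ingredients:

- norms in which the linear and nonlinear estimates are uniform in the order (§§2–3);
- a barrier that captures the exact rates $a_n$ (§4);
- a burn-in estimate that replaces $M\approx N$ by $M\approx N/n$ (§5);
- a lemma showing that cumulants up to a small multiple of $N$ control all higher ones (§6).

## 2. The hierarchy and two norms

Let $U$ have the Beta$(\frac12,\frac12)$ law. Then $a_m=2-4\mathbb EU^m$, so $a_m$ is increasing and concave in $m$.

A collision replaces $(X_i,X_j)$ by $(U,1-U)(X_i+X_j)$. It therefore changes $\xi\cdot X$ into $(T_{ij}\xi)\cdot X$, where $T_{ij}$ replaces both $\xi_i$ and $\xi_j$ by $U\xi_i+(1-U)\xi_j$. Set
$$D_{ij}f=f\circ T_{ij}-f,\qquad \mathcal Q(f^{(1)},\dots,f^{(p)})=\frac2{N-1}\sum_{i<j}\mathbb E_U\prod_{l=1}^pD_{ij}f^{(l)}.$$
Write $\mathcal Lf=\mathcal Q(f)$ for the case $p=1$, and put $\mathsf S=\sum_i\partial_i$. These operations preserve symmetry, since $U$ and $1-U$ have the same law.

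Let $g(t,\xi)=\mathbb Ee^{\xi\cdot X(t)}$ and $h=\log g$. Let $\bar g,\bar h$ be their stationary versions, and put $u=h-\bar h$. For a power series $F$, write $F_m$ for its homogeneous part of degree $m$ and $\hat F_r$ for the coefficient of $\xi^r$. Thus $\hat h_r=\kappa_r/r!$.

We have $\partial_tg=\mathcal Lg$ and $(g\circ T_{ij})/g=e^{D_{ij}h}$. Hence
$$\partial_th_m=\mathcal Lh_m+\mathcal N_m(h),\qquad \mathcal N_m(h)=\sum_{p\ge2}\frac1{p!}\sum_{\substack{m_1+\dots+m_p=m\\ m_l\ge1}}\mathcal Q(h_{m_1},\dots,h_{m_p}).\tag{4}$$
Symmetry and the identity $\sum X_i=N$ give
$$h_1=\bar h_1=\sum_i\xi_i,\qquad \mathsf Sh_m=0\quad(m\ge2),\qquad \mathsf Sg_m=Ng_{m-1}.\tag{5}$$

Fix $K=1000$. We treat two settings at once. For $f$ homogeneous of degree $m\ge1$, define:

| Setting | $[f]$ | $\theta_m$ | $\beta_m$ |
|---|---|---|---|
| A (for Theorem 1) | $\sum_r\lvert\hat f_r\rvert$ | $(1+K/N)^m-1$ | $1$ |
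| B (for Theorem 2) | $\max_r\lvert\hat f_r\rvert\,r!/m!$ | $N^{-\alpha}$ | $2^m$ |

Call $n$ *admissible* if
$$Km/N\le\theta_m\quad\text{and}\quad\beta_m\theta_m\le1/K\qquad(1\le m\le n).\tag{6}$$
In particular, $\beta_nn/N\le K^{-2}$ for admissible $n$.

For disjoint sets of labels $A$ and $J$, let $\pi_A^Jf$ keep the monomials $\xi^r$ with $\operatorname{supp}r\setminus J=A$. Write $\pi_A=\pi_A^\emptyset$. Both settings have the following properties.

**(P1)** The norm $[\cdot]$ is permutation invariant and is monotone in the moduli of the coefficients.

**(P2)** $[f\circ T_{ij}]\le\beta_m[f]$. If $f$ is independent of $\xi_i$ or of $\xi_j$, then $[f\circ T_{ij}]\le[f]$.

**(P3)** If $f$ depends only on $\xi_1,\dots,\xi_{k-1}$, then $[\xi_kf]\le[f]$. If also $k\le m$, then $[\xi_k\mathsf Sf]\le m[f]$.

**(P4)** Fix $J$. Suppose that $F^{(l)}$ has degree $m_l\ge1$ and that $[\pi_A^JF^{(l)}]\le c_l\theta_{m_l}^{|A|}$ for all $A$. Then, with $m=\sum m_l$,
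$$\Big[\pi_A^J\prod_lF^{(l)}\Big]\le\theta_m^{|A|}\prod_lc_l\qquad\text{for all }A.$$

*Verification.* (P1) is clear.

In setting A, substituting convex combinations of the variables does not increase $[f]$. This gives (P2). The identity $\sum_i[\partial_if]=m[f]$ gives (P3). Property (P4) follows from submultiplicativity of $[\cdot]$ and
$$\sum_{A_1\cup\dots\cup A_p=A}\ \prod_l\theta_{m_l}^{|A_l|}=\Big(\prod_l(1+\theta_{m_l})-1\Big)^{|A|}=\theta_m^{|A|}.$$

In setting B, $[f]$ is the least $b$ such that $b(\sum_l\xi_l)^m$ dominates $f$ coefficientwise. The substitution $T_{ij}$ maps $\sum_l\xi_l$ to a linear form with coefficients in $[0,2]$. If $\xi_i$ or $\xi_j$ is omitted from the sum, the coefficients lie in $[0,1]$. This gives (P2). Property (P3) follows from the definition, which gives $[\xi_kf]\le[f]$ and $[\xi_k\partial_if]\le[f]$. Property (P4) follows from $N^{-\alpha}\le1$ and the multinomial identity
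$$\sum_{\substack{r^{(1)}+\dots+r^{(p)}=r\\ |r^{(l)}|=m_l}}\ \prod_l\frac{m_l!}{r^{(l)}!}=\frac{m!}{r!}.\qquad\square$$

For symmetric $f$, homogeneous of degree $m$, put
$$[f]_k=[\pi_{\{1,\dots,k\}}f],\qquad \|f\|=\max_k\theta_m^{1-k}[f]_k,\qquad \|f\|_-=\max_k k^{-1}\theta_m^{1-k}[f]_k .$$
Here $[f]_k=0$ for $k>m$. The nonlinearity will lose a factor $k$, and the dissipation will recover it.

## 3. Estimates uniform in the order

**Lemma 5.** Let $f^{(1)},\dots,f^{(p)}$ be symmetric and homogeneous, with positive degrees whose sum $n$ is admissible. Then
$$\|\mathcal Q(f^{(1)},\dots,f^{(p)})\|_-\le3\cdot5^p\prod_l\|f^{(l)}\|.$$

*Proof.* Fix $J=\{i,j\}$ and $U$. For symmetric $f$ of degree $m\le n$,
$$\pi_A^JD_{ij}f=D_{ij}\big(\pi_{A\cup\{i\}}f+\pi_{A\cup\{j\}}f+\pi_{A\cup J}f\big).$$
By (P2) and (6), the norm of this polynomial is at most
$$4[f]_{|A|+1}+2\beta_m[f]_{|A|+2}\le5\theta_m^{|A|}\|f\|.$$
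Now apply (P4) to $\prod_lD_{ij}f^{(l)}$. Every monomial of this product contains $\xi_i$ or $\xi_j$, so only pairs meeting $\{1,\dots,k\}$ contribute to $[\mathcal Q]_k$. Therefore
$$[\mathcal Q]_k\le\frac2{N-1}\Big(k(N-k)\theta_n^{k-1}+\binom k2\theta_n^{k-2}\Big)5^p\prod_l\|f^{(l)}\|.$$
Finally, $(k-1)/(N-1)\le n/N\le\theta_n$ for $k\le n$. $\square$

**Lemma 6 (comparison).** Let $n\ge2$ be admissible. Let $f(t)$ and $G(t)$ be symmetric, homogeneous of degree $n$ and continuous in $t$, with $\partial_tf=\mathcal Lf+G$. Put $\Gamma=\|G\|_-+\|\mathsf Sf\|/n$. Suppose that $y>0$ is $C^1$, that $y(0)\ge\|f(0)\|$, and that
$$y'+(a_n-2\beta_n\theta_n)y\ge\Gamma,\qquad y\ge32\Gamma .\tag{7}$$
Then $\|f(t)\|\le y(t)$ for all $t\ge0$.

*Proof.* Write $\theta=\theta_n$ and $\beta=\beta_n$. Let $S=\{1,\dots,k\}$ with $k\le n$. Sums over $r$ below are restricted to $|r|=n$ and $\operatorname{supp}r=S$.

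*Step 1: the three types of pairs.* Pairs disjoint from $S$ do not contribute to $\pi_S\mathcal Lf$.

If $i\in S$ and $j\notin S$, only the parts of $f$ with supports $S$, $(S\setminus\{i\})\cup\{j\}$ and $S\cup\{j\}$ contribute to $\pi_S(f\circ T_{ij})$. By symmetry, each of the first two contributes $\sum_r\mathbb E[U^{r_i}]\hat f_r\xi^r$ on average. So, by (P2),
$$\mathbb E\,\pi_SD_{ij}f=-\tfrac12\sum_ra_{r_i}\hat f_r\xi^r+\big(\text{a term of norm at most }\beta[f]_{k+1}\big).$$

If $i,j\in S$, the contributing supports are $S$, $S\setminus\{i\}$ and $S\setminus\{j\}$. So
$$[\pi_SD_{ij}f]\le2\beta[f]_k+2[f]_{k-1}.$$

Summing over pairs gives the diagonal term $-\frac{N-k}{N-1}\sum_r\big(\sum_{i\le k}a_{r_i}\big)\hat f_r\xi^r$. Replacing $\frac{N-k}{N-1}$ by $1$ costs at most $\frac{2k(k-1)}{N-1}[f]_k$.

*Step 2: unrepeated labels.* A label with $r_i=1$ is not damped, because $a_1=0$. Let $k\ge2$ and $S'=S\setminus\{k\}$. Comparing coefficients and using symmetry gives
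$$(N-k+1)\sum_{r:\,r_k=1}\hat f_r\xi^r=\xi_k\,\pi_{S'}\big(\mathsf Sf-\mathsf S\pi_{S'}f\big).$$
By (P1) and (P3), for every $i\le k$,
$$\Big[\sum_{r:\,r_i=1}\hat f_r\xi^r\Big]\le\frac2N\big(n[f]_{k-1}+[\mathsf Sf]_{k-1}\big).$$
We may therefore add and subtract a damping term for these labels. Put $\tilde a_1=2$, $\tilde a_m=a_m$ for $m\ge2$, and $\lambda_r=\sum_{i\le k}\tilde a_{r_i}$. Then
$$\pi_S\mathcal Lf=-\sum_r\lambda_r\hat f_r\xi^r+W_k .$$
For $k=1$ we have $[W_1]\le2\beta[f]_2$. For $k\ge2$,
$$[W_k]\le2k\beta[f]_{k+1}+\frac{2kn}N\big(2\beta[f]_k+[f]_{k-1}\big)+\frac{4k}N\big(n[f]_{k-1}+[\mathsf Sf]_{k-1}\big).$$
Use (6), $\theta_{n-1}\le\theta$, and $8/K+4/K^2\le1/64$. This gives
$$[W_1]\le2\beta\theta\|f\|,\qquad \theta^{1-k}[W_k]\le k\Big(\frac{\|f\|}{64}+\frac{\|\mathsf Sf\|}n\Big)\quad(k\ge2).\tag{8}$$

*Step 3: dissipation proportional to $k$.* For all $p,q\ge1$,
$$\tilde a_p+\tilde a_q\ge\tilde a_{p+q}+\tfrac3{32}.$$
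If $p=1$ or $q=1$, the left side is at least $5/2$, which suffices. Otherwise concavity gives $a_p+a_q-a_{p+q}\ge2a_2-a_4=3/32$.

Hence $\lambda_r\ge a_n+\frac3{32}(k-1)\ge\gamma_k$, where $\gamma_1=a_n$ and $\gamma_k=a_n+3k/64$ for $k\ge2$.

*Step 4: conclusion.* Suppose that $\omega=\max_{[0,T]}\|f\|/y>1$ for some $T$. By (7) and (8), on $[0,T]$ we have, for every $k$,
$$\theta^{1-k}\big([W_k]+[G]_k\big)\le\omega\,(y'+\gamma_ky).$$
For $k\ge2$ this uses $\frac1{64}+\frac1{32}=\frac3{64}$ and $y'+a_ny\ge0$. Duhamel's formula for each coefficient, together with (P1), yields
$$\theta^{1-k}[f(t)]_k\le e^{-\gamma_kt}y(0)+\omega\big(y(t)-e^{-\gamma_kt}y(0)\big)<\omega\,y(t).$$
This contradicts the definition of $\omega$. $\square$

## 4. The main induction

Put $c_0=15e^{10}$, so that $3\cdot5^p\,p\,2^{p-1}/p!\le c_0$ for all $p\ge1$. Define
$$b_1=1,\qquad b_m=32c_0\sum_{p\ge2}\ \sum_{m_1+\dots+m_p=m}b_{m_1}\cdots b_{m_p}\quad(m\ge2).$$
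The generating series solves $b=z+32c_0b^2/(1-b)$, so it is analytic near $0$ by the implicit function theorem. Thus $1\le b_m\le C_1^{m-1}$ for an absolute constant $C_1\ge1$.

**Proposition 7.** Let $n\ge2$ be admissible, in either setting.

(i) $\|\bar h_m\|\le b_m$ for $m\le n$.

(ii) Suppose that $M\ge1$ and $\|u_m(0)\|\le M^{m-1}$ for $2\le m\le n$. Put $\varepsilon=8\beta_n\theta_n$. Then, for all $t\ge0$,
$$\|u_n(t)\|\le(CM)^{n-1}\qquad\text{and}\qquad\|u_n(t)\|\le(CM^\varepsilon)^{n-1}\mathcal E_n(M,t).$$

*Proof.* (i) We have $\|\bar h_1\|=1$. If the claim holds below order $m$, Lemma 5 gives $\|\mathcal N_m(\bar h)\|_-\le b_m/32$. Apply Lemma 6 to the constant solution $\bar h_m$ of (4), using (5) and $y=b_m+\|\bar h_m\|e^{-t/4}$. Then let $t\to\infty$.

(ii) We have $u_1=0$, so $\partial_tu_2=\mathcal Lu_2$. The identity $\mathsf Su_2=0$ gives $\hat u_{(1,1)}=-2\hat u_{(2)}/(N-1)$. Also $\partial_t\hat u_{(2)}=-\frac12\hat u_{(2)}+\frac34\hat u_{(1,1)}$. Thus
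$$u_2(t)=e^{-\frac{N+2}{2(N-1)}t}\,u_2(0).$$
This settles $n=2$.

For $n\ge3$ define
$$\nu=\frac{a_n-1/2}{n-2},\qquad R(t)=1+Me^{-(1-\varepsilon)\nu t},\qquad y_m(t)=b_mMe^{-t/2}R(t)^{m-2}.$$
Concavity gives $(m-2)\nu\le a_m-\frac12$ for $2\le m\le n$. In particular $\nu\le\frac14$, so $Me^{-t/2}\le R$.

We prove $\|u_m\|\le y_m$ by induction on $m\le n$. The case $m=2$ was done above, so let $m\ge3$. For $l<m$, both $\|h_l\|$ and $\|\bar h_l\|$ are at most $2b_lR^{l-1}$.

Telescope each $p$-linear term of $\mathcal N_m(h)-\mathcal N_m(\bar h)$ into $p$ terms, each with one argument $u_l$. Terms with $l=1$ vanish. In each remaining term the total power of $R$ is $m-p-1\le m-3$. Lemma 5 and the definition of $b_m$ give
$$\|\mathcal N_m(h)-\mathcal N_m(\bar h)\|_-\le\frac{b_m}{32}Me^{-t/2}R^{m-3}=\frac{y_m}{32R}.$$
On the other hand, since $a_m-\frac12\ge\frac14$,
$$a_m+\frac{y_m'}{y_m}=a_m-\frac12-(m-2)\nu(1-\varepsilon)\Big(1-\frac1R\Big)\ge\Big(a_m-\frac12\Big)\Big(\varepsilon+\frac{1-\varepsilon}R\Big)\ge2\beta_m\theta_m+\frac1{8R}.$$
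We also have $\mathsf Su_m=0$ and $y_m(0)\ge M^{m-1}$. So Lemma 6 applies and closes the induction.

The first claimed bound follows from $R\le2M$. The second follows from $R\le2M^\varepsilon\max(1,Me^{-\nu t})$ and $\frac12+(n-2)\nu=a_n$. $\square$

**Proof of Theorem 2.** Use setting B, in which
$$\|h_m\|=\max_{|r|=m}N^{\alpha(k-1)}|\kappa_r|/m!.$$
Choose $N_0$ so that every $N\ge N_0$ satisfies
$$N^{1-\alpha}\ge Kn^*,\qquad N^\alpha\ge2^{n^*}\max(K,\,8c\log N).$$
Then $n^*$ is admissible, and $N^{c\varepsilon}\le e$ at every order $n\le n^*$.

By (1) and Proposition 7(i), $\|u_m(0)\|\le M^{m-1}$ with $M=CB^2N^c$. Now $M^\varepsilon\le CB$ and $\mathcal E_n(M,t)\le(CB^2)^{n-1}\mathcal E_n(N^c,t)$. Proposition 7(ii) gives the first assertion. The second follows from it, Proposition 7(i) and $a_n\ge\frac12$. $\square$

## 5. Orders up to a fixed fraction of $N$

From now on we use setting A. Put $n_0=\lfloor N/(2K^2)\rfloor$. Every $n\le n_0$ is admissible and satisfies $Kn/N\le\theta_n\le2Kn/N$.

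For such $n$, let $f=\sum_{|r|=n}\chi_r\xi^r/r!$ be symmetric. Then
$$\|f\|\le2^{n-1}\Lambda_n(\chi),\qquad \Lambda_n(\chi)\le(2Ke)^n\|f\|.\tag{9}$$
The first inequality holds because at most $2^{n-1}$ multi-indices of order $n$ have a given support, and $k!\le n^{k-1}$. The second holds because $n^{k-1}/k!\le e^n$.

**Lemma 8 (burn-in).** Let $2\le n\le n_0$. For every symmetric initial law,
$$\|u_m(72n)\|\le(CN/n)^{m-1}\qquad(2\le m\le n).$$

*Proof.* We first estimate moments. The coefficients of $g_m$ are nonnegative and sum to $N^m/m!$. By symmetry,
$$[g_m]_k\le\frac{N^m}{m!}\binom Nk^{-1}\le\frac{N^m}{m!}\Big(\frac mN\Big)^k .$$
So $\|g_m\|\le w_m:=N^{m-1}/(m-1)!$, and the same holds for $\bar g_m$.

Let $f=g-\bar g$. Then $f_0=f_1=0$, $\partial_tf_m=\mathcal Lf_m$ and $\mathsf Sf_m=Nf_{m-1}$. We claim that
$$\|f_m(t)\|\le y_m(t):=32^mw_me^{-t/4}\qquad(m\le n).$$
If this holds at order $m-1$, then $\|\mathsf Sf_m\|/m\le y_m/32$. So (7) holds, and Lemma 6 gives the claim at order $m$.

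We now take a logarithm. On symmetric series truncated above degree $n$, define
$$|F|_z=|F_0|+\sum_{m=1}^nz^m\theta_m^{-1}\|F_m\|,\qquad z=\frac n{2C_1N}.$$
This norm is submultiplicative, by (P4) with $J=\emptyset$. Since $\theta_m^{-1}\le N/m$, we have $|f|_z\le e^{32Nz-t/4}$. Proposition 7(i) gives $|\bar h|_z\le2Nz$. At $t=72n$ it follows that
$$|fe^{-\bar h}|_z\le e^{17n-t/4}\le\tfrac12 .$$
Hence $u=\log(1+fe^{-\bar h})$ satisfies $|u|_z\le1$. For $2\le m\le n$, therefore,
$$\|u_m\|\le\theta_mz^{-m}\le\frac{2Kn}N\Big(\frac{2C_1N}n\Big)^m\le(CN/n)^{m-1}.\qquad\square$$

**Proof of the upper bounds in Theorem 1(a),(b) for $n\le n_0$.** The bound in (a) follows from Proposition 7(i) and (9).

For (b), hypothesis (3) gives $\|u_m(0)\|\le(CM)^{m-1}$ for $2\le m\le n$. Since $\varepsilon\le16Kn/N$, the quantity $(CN/n)^\varepsilon$ is bounded by an absolute constant. There are three cases.

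- If $M\le N/n$, Proposition 7(ii) gives $\|u_n(t)\|\le C^{n-1}\mathcal E_n(M,t)$.
- If $t\le72n$, then $e^{a_nt}\le e^{144n}$. So $\|u_n(t)\|\le(CM)^{n-1}$ implies the same bound.
- If $M>N/n$ and $t>72n$, restart at time $72n$. Lemma 8 and Proposition 7(ii) give
$$\|u_n(t)\|\le C^{n-1}\mathcal E_n(N/n,\,t-72n)\le C^{n-1}e^{144n}\mathcal E_n(M,t).$$

In each case (9) finishes the proof. $\square$

## 6. All orders

Let $\mathbb D_\rho=\{\xi\in\mathbb C^N:\max_i|\xi_i|<\rho\}$. The next two lemmas concern an arbitrary symmetric law on the sphere.

**Lemma 9.** If $g$ has no zero in $\mathbb D_\rho$, then $\Lambda_n(\kappa)\le(C/\rho)^{n-1}$ for all $n\ge2$.

*Proof.* On $\mathbb D_\rho$, the function $h$ is analytic, with $h(0)=0$ and $\operatorname{Re}h\le N\rho$. Apply Carathéodory's coefficient inequality to $w\mapsto h(w\xi)$. It gives $|h_n(\xi)|\le2N\rho^{1-n}$ whenever $\max_i|\xi_i|\le1$.

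Given complex numbers with $|z_m|\le3^{-m}$, let the $\xi_i$ be independent points of the unit circle with density
$$\zeta\longmapsto1+2\operatorname{Re}\sum_{m=1}^nz_m\bar\zeta^{\,m}\ \ge0$$
relative to the uniform law. Then $\mathbb E\xi_i^m=z_m$ for $1\le m\le n$. Setting $z_0=1$, we obtain
$$\Big|\sum_{|r|=n}\hat h_r\prod_iz_{r_i}\Big|=|\mathbb Eh_n(\xi)|\le2N\rho^{1-n}.$$
The coefficient of the monomial $\prod_iz_{r_i}$ is $\hat h_r$ times the number of rearrangements of $r$. That number is at least $\binom Nk\ge N^ke^{-k}/k!$. Cauchy's estimate in the variables $z_m$ therefore gives $\Lambda_n(\kappa)\le2(3e)^n\rho^{1-n}$. $\square$

**Lemma 10.** If $M\ge1$ and $\Lambda_m(\kappa)\le M^{m-1}$ for $2\le m\le n_0$, then $\Lambda_n(\kappa)\le(CM)^{n-1}$ for all $n\ge2$.

*Proof.* The bound $\Lambda_m(\kappa)\le M^{m-1}$ is automatic for $m=1$. It implies
$$\sum_{|r|=m}|\hat h_r|\le\sum_k\binom Nk\binom{m-1}{k-1}k!\,N^{1-k}M^{m-1}\le N(2M)^{m-1}.\tag{10}$$
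Let $P=\sum_{1\le m\le n_0}h_m$, which is zero if $n_0=0$. Let $\rho=1/(4M)$. On $\mathbb D_\rho$ we have $|P|\le N/2$ and $|g|\le e^{N/4}$. So $F=ge^{-P}-1$ satisfies $|F|\le e^{2N}$ there.

The function $F$ vanishes at the origin to order at least $n_0+1>N/(2K^2)$. Put $\lambda=e^{-6K^2}$. The Schwarz lemma gives
$$|F|\le\lambda^{n_0+1}e^{2N}\le e^{-N}<1\qquad\text{on }\mathbb D_{\lambda\rho}.$$
Thus $g$ has no zero in $\mathbb D_{\lambda\rho}$, and Lemma 9 applies. $\square$

By §5 and Lemma 10, **the upper bound in Theorem 1(a) holds for all $n$ and $N$.**

For long times we use the spectral gap theorem [CCL, Ma]. It states that the Kac generator has gap $\frac{N+2}{2(N-1)}\ge\frac12$ in $L^2$ of the uniform probability measure.

**Lemma 11.** For every symmetric initial law, every $m\ge2$ and every $t\ge10N$,
$$\Lambda_m(\kappa(t)-\bar\kappa)\le C^me^{5N-t/2}.$$

*Proof.* Let $V$ be the space of restrictions to the sphere of homogeneous polynomials of degree $2l$ in $v$. It contains the constants, has dimension at most $2^{N+2l}$, and is invariant under rotations and under the semigroup. By rotation invariance, its reproducing kernel equals $\dim V$ on the diagonal. Hence $\|\psi\|_\infty\le2^{N/2+l}\|\psi\|_2$ for $\psi\in V$.

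For $\xi\in\mathbb D_1$, the function $(\xi\cdot X)^l/l!$ lies in $V$ and is bounded by $N^l/l!$. The spectral gap therefore gives
$$|g(t,\xi)-\bar g(\xi)|\le e^{-t/2}\sum_l2^{N/2+l}N^l/l!\le e^{3N-t/2}.$$
By the upper bound in Theorem 1(a) and (10), $|\bar h|\le N$ on $\mathbb D_{\rho_1}$ for an absolute $\rho_1\in(0,1]$. On that polydisc, for $t\ge10N$,
$$|g/\bar g-1|\le e^{4N-t/2}\le\tfrac12,\qquad\text{so}\qquad|u|\le2e^{4N-t/2}.$$
Now use Cauchy's estimate and $N^{k-1}/k!\le e^N$. $\square$

**Proof of Theorem 1(b) for $n>n_0$.** Here $N\le2K^2n$. If $t\ge10N$, Lemma 11 gives the claim.

If $t\le10N$, §5 gives $\Lambda_m(\kappa(t))\le(CM)^{m-1}$ for $m\le n_0$. Lemma 10 and part (a) then give $\Lambda_n(\kappa(t)-\bar\kappa)\le(CM)^{n-1}$. This suffices, because $e^{a_nt}\le e^{20N}\le C^n$. $\square$

**Proof of Theorem 1(c).** On $\mathbb D_{1/N}$ we have $|\xi\cdot X|<1$, so $\operatorname{Re}g>0$. Lemma 9 gives $M=CN$.

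For a random permutation of fixed energies $x_j\le E$, we have $g(\xi)=\operatorname{per}(e^{\xi_ix_j})_{i,j}/N!$. Barvinok [Ba] proved that a complex square matrix has nonzero permanent if all its entries are within $0.19$ of $1$. Since $e^{1/6}-1<0.19$, the function $g$ has no zero in $\mathbb D_{1/(6E)}$. Apply Lemma 9 again. $\square$

*Remark.* Lemma 9, Theorem 1 and (10) show that the dynamics preserves zero-free regions. If $g(0,\cdot)$ has no zero in $\mathbb D_\rho$ with $\rho\le1$, then $g(t,\cdot)$ has none in $\mathbb D_{\rho/C}$, for all $t$ and $N$.

## 7. Sharpness

**Proof of Theorem 3(a).** If $n>n_0$, use Lemma 11 and $N\le2K^2n$.

If $n\le n_0$, then Lemma 8, (9) and Theorem 1(a) show that (3) holds at time $72n$ with $M=CN/n$. Since $a_m$ is concave and $a_1=0$, the ratio $(m-1)/a_m$ is nondecreasing. Thus $(N/n)^{m-1}e^{-a_mt_n}\le1$ for $2\le m\le n$. Theorem 1(b) gives, for $s\ge0$,
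$$\Lambda_m\big(\kappa(72n+t_n+s)-\bar\kappa\big)\le C^{m}\mathcal E_m(N/n,\,t_n+s)\le2C^ne^{-s/2}.$$
A further delay of $2\log(2C^n)=O(n)$ removes the prefactor. $\square$

**Proof of Theorem 3(b).** By symmetry and positivity of the energies,
$$\frac d{dt}\mathbb EX_1^n=2\,\mathbb EU^n\;\mathbb E(X_1+X_2)^n-2\,\mathbb EX_1^n\ge-a_n\mathbb EX_1^n .$$
Hence $\mathbb EX_1(t)^n\ge N^{n-1}e^{-a_nt}$.

Suppose that $|\kappa_{(m)}(t)|\le A^mm!$ for all $m\le n$. Expand $\exp\big(\sum_m\kappa_{(m)}z^m/m!\big)$. Since $n$ has $2^{n-1}$ compositions,
$$\mathbb EX_1(t)^n\le n!\,(2A)^n\le n^{n-1}(2A)^n.$$
Comparing the two bounds, and using $a_n\ge\frac12$, gives $t\ge t_n-2n\log(2A)$. $\square$

**Proof of the lower bound in Theorem 1(a).** Under the uniform law, $X/N$ is Dirichlet$(\frac12,\dots,\frac12)$. With $\delta=(1,0,\dots,0)$, its moments satisfy
$$(N+2|r|)\,\mathbb EX^{r+\delta}=N(1+2r_1)\,\mathbb EX^r .$$
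Equivalently, $(N+2\,\xi\cdot\nabla)\partial_1\bar g=N(1+2\xi_1\partial_1)\bar g$.

Put $c_r=\bar\kappa_r/r!$. Divide by $\bar g$ and compare the coefficients of $\xi^{r-\delta}$. For $r_1\ge1$ and $n=|r|\ge2$ this gives
$$r_1\Big(1+\frac{2(n-1)}N\Big)c_r=2(r_1-1)c_{r-\delta}-\frac2N\sum_{s+s'=r}s_1|s'|\,c_sc_{s'} .$$
By induction on $n$, the limit $\ell_r=\lim_{N\to\infty}(-N)^{k-1}c_r$ exists and is nonnegative. Indeed, terms with overlapping supports vanish in the limit, leaving
$$r_1\ell_r=2(r_1-1)\ell_{r-\delta}+2\sum_{\substack{s+s'=r\\ \text{disjoint supports}}}s_1|s'|\,\ell_s\ell_{s'} .$$
In particular $m\ell_{(m)}=2^{m-1}$.

For $k\ge2$, keep only the $k-1$ terms in which $s'$ is supported on a single label other than $1$. Induction on $k$ gives $r_1\ell_r\ge2^{n-1}(k-1)!$. Relabel so that $r_1$ is the smallest positive entry. Then $kr_1\le n\le2^{n-1}$, so $\ell_r\ge k!$. $\square$

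## 8. Proof of Theorem 4

If $k\ge2$, then $\tilde\kappa_r=0$, and the claim follows from Theorem 1 and $r!\,k!\le n!$. It remains to treat $r=(n)$.

We work with series in one variable $z$, truncated above degree $n$. Subscripts now denote coefficients. Let $p(z)=g(t,z,0,\dots,0)$ and $\tilde p(z)=\int e^{zv^2}d\mu_t$. Then
$$\partial_tp=2\,\mathbb E\,g(t,Uz,Uz,0,\dots,0)-2p,\qquad \partial_t\tilde p=2\,\mathbb E\,\tilde p(Uz)^2-2\tilde p .$$
The second identity is the standard moment system of the Boltzmann–Kac equation. The moments are finite because $\mu_0$ has compact support; see [LV, §6].

Write $g(t,z,z,0,\dots,0)=p^2+\eta$, where
$$\eta=p^2(e^q-1),\qquad q=\sum_{i,j\ge1}\kappa_{(i,j)}\frac{z^{i+j}}{i!\,j!}.$$
Use the submultiplicative norm $|F|=\sum_{m=0}^n\rho^m\sup_t|F_m(t)|$. By Theorem 1, for $1\le m\le n$,
$$|(\log p)_m|\le(CM)^{m-1},\qquad |q_m|\le2m(CM)^{m-1}/N.$$
Choose $\rho=1/(C'M)$ with $C'$ a large absolute constant. Then $|p-1|\le1/100$ and $|\eta|\le1/(100N)$.

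The difference $d=p-\tilde p$ vanishes at $t=0$, and $d_0=d_1=0$. For $m\ge2$,
$$\partial_td_m=-a_md_m+2\,\mathbb EU^m\,\big(2(p-1)d-d^2+\eta\big)_m .$$
The last bracket involves $d_j$ only for $j<m$, and $2\mathbb EU^m/a_m\le3/2$. So the partial sums $\Delta_l=\sum_{m\le l}\rho^m\sup_t|d_m|$ satisfy
$$\Delta_l\le\frac32\Big(\frac{\Delta_{l-1}}{50}+\Delta_{l-1}^2+\frac1{100N}\Big).$$
By induction, $\Delta_l\le1/(10N)$ for all $l\le n$. Therefore
$$|\log p-\log\tilde p|=|\log(1-d/p)|\le1/N.$$
Taking the coefficient of $z^n$ gives $|\kappa_{(n)}-\tilde\kappa_{(n)}|\le n!\,\rho^{-n}/N$. $\square$
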